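\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\centerline{\bf Exact Brazil Nut Phase Boundary}
\centerline{\bf for Hard Spheres of Very Different Sizes}
\vskip 1.0cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
The boundary between ``Brazil nut'' and reverse ``Brazil nut'' segregation of
a binary hard sphere mixture under gravity is obtained exactly in the limit of
large diameter ratio. The derivation starts from the Gibbs distribution and
uses no approximate functional or equation of state. At fixed reduced
temperature and layer numbers, the crossover mass ratio in $d$ dimensions
grows as $(D_2/D_1)^{(d-1)/2}$, with half the exponent of the condensation
theory. For $d=3$ the crossover curve has a straight asymptote, whose slope
and intercept are found in closed form. For deep beds the boundary is
determined uniformly over all temperatures, and there is a sharp temperature
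below which no mass of the large spheres can reverse the segregation.
\end{abstract}

The rise of large grains in a shaken mixture, or Brazil nut (BN) effect, was
traced by Rosato et al.\ [1] to small grains falling into voids. Hong, Quinn
and Luding [2] found the reverse (RBN) effect in simulations at uniform
temperature, and it was later seen in experiments [3]. Let species 1 be the
smaller, let $D_i$, $m_i$ and $\mu_i$ be the diameters, masses and layer
numbers, and put
$$R=D_2/D_1,\qquad M=m_2/m_1,\qquad \lambda=\mu_1/\mu_2,\qquad
\tilde T=T/(m_2gD_2\mu_2).$$
The condensation argument of [2] places the crossover at $M=\lambda R^{d-1}$,
whatever the temperature. Both and Hong [4] computed the crossover numerically
for $R\le4$ in the local density approximation (LDA), with approximate
equations of state. They found that it depends on $\tilde T$, and that for
$d=3$ it is nearly linear in $R$ instead of quadratic. Walliser [5] made a
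similar calculation, and remarked that a straight line fits the simulations no
worse than the parabola.

Kinetic theory has since supplied approximate criteria for the drift of an
intruder at a given local density [6--8]. For colloids, effective buoyancy has
been studied in [9], and floating layers have been predicted from approximate
bulk phase diagrams [10]. The closest rigorous results concern a single large
body. Archimedes' principle was proved by Burdzy, Chen and Pal for a disk
among small disks in strong gravity [11], and by Burdzy and Ma{\l}ecki for a
ball in an ideal gas [12]. These results do not locate the crossover in a
mixture, where the large spheres exclude one another and displace the small
ones.

In this Letter we determine the phase boundary of [4] at large $R$ for the
true hard sphere mixture. At fixed $\tilde T$ and $\mu_i$ we prove that
\begin{equation}
M\sim\alpha R^{(d-1)/2},\qquad
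\alpha=\left(\frac{\omega\lambda}{e\tilde T}\right)^{1/2},
\tag{1}
\end{equation}
where $\omega$ is the volume of a ball of unit diameter. We then find the next
term for $d=3$, and the whole temperature dependence for deep beds.
Integrating out the small species is the idea behind free volume theory [13],
and the division of a slowly varying field into cells is classical [14]. Here
both are carried out with control of the errors, up to close packing of the
large spheres.

{\bf Theory}:
We place $N_1$ small and $N_2$ large spheres in $d\ge2$ dimensions above a
hard floor at $z=0$. The cross section is a periodic cube of area $A$ and side
at least $2D_2$, and $\mu_i=N_iD_i^{d-1}/A$. As in [4], we take $M\ge1$, and
call the segregation BN if $\langle z_1\rangle<\langle z_2\rangle$ and RBN if
$\langle z_1\rangle>\langle z_2\rangle$.

We set $D_2=1$ and $q=D_1=1/R$. Heights are measured by $s=z/H$, where
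$H=T/(m_1g)=\tilde T\mu_2M$, and volumes by $dv=d{\bf r}/(AH)$. In the
canonical Gibbs distribution a small sphere then has weight $e^{-s}$, a large
one has weight $e^{-Ms}$, and overlaps are forbidden. With
$K=\omega\lambda R^{d-1}/\tilde T$, the parameters that will appear are
\begin{equation}
\begin{gathered}
\delta=\frac{\omega N_2}{AH}=\frac{\omega}{\tilde TM},\qquad
a=\frac{\omega N_1}{AH}=\frac KM,\\
\eta=aq^d=\lambda q\delta,\qquad
w=\frac{MN_2}{N_1}=\frac{M\delta}{a}.
\end{gathered}
\tag{2}
\end{equation}
Thus $\delta$ and $\eta$ are the total $v$-volumes of the large and small
spheres, and $w$ is the ratio of their total weights. Limits are taken along
sequences of systems. The constants $C$, and those implied by $O(\cdot)$, are
uniform along the sequence and in the positions of any particles held fixed.

Let $\phi<1$ be the greatest density of a packing of equal spheres. It equals
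$\pi/\sqrt{12}$ for $d=2$ and $\pi/\sqrt{18}$ for $d=3$ [15]. The large
spheres with centers in a horizontal layer of thickness $L$, repeated with
vertical period $L+1$, form a packing of space. Their number is therefore at
most $\phi A(L+1)/\omega$. We call this the packing bound. It puts the $j$th
lowest center at height at least $\omega j/(\phi A)-1$, so that
\begin{equation}
\langle z_2\rangle\ge\frac{\omega\mu_2}{2\phi}-1 .
\tag{3}
\end{equation}

Now fix all particles except one small sphere. Its center has density
$e^{-s}/\gamma$ on the region $F$ left free to it, where
$\gamma=\int_Fe^{-s}dv$. Put $\kappa=(1-\phi)/2$, and let $R$ be so large that
$(1+q)^d\phi\le1-\kappa$. By the packing bound, the floor and the large
spheres exclude a volume at most $A[(1-\kappa)L+3]$ below height $L$. The
other small spheres exclude a $v$-volume at most $2^d\eta$. Hence $F$ has
$v$-volume at least 1 below the level $s^*=(1+3/H+2^d\eta)/\kappa$. Since
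$\int_{s^*}^\infty(s-s^*)e^{-s}ds=e^{-s^*}$, we obtain
\begin{equation}
\gamma\ge e^{-s^*},\qquad \langle s_1\rangle_F\le s^*+1 ,
\tag{4}
\end{equation}
where $\langle s_1\rangle_F$ is the conditional mean. Since
$\int_0^\infty(s-1)e^{-s}ds=0$, we also have
\begin{equation}
\langle s_1\rangle_F-1=-\gamma^{-1}\int_{F^c}(s-1)e^{-s}dv .
\tag{5}
\end{equation}

We first treat the regime in which the large spheres may be followed one at a
time. Write $\ln_+\rho=\max(\ln\rho,0)$, and define
\begin{equation}
S(M,a)=\frac{\int_0^\infty s\exp(-Ms-ae^{-s})\,ds}
{\int_0^\infty\exp(-Ms-ae^{-s})\,ds}.
\tag{6}
\end{equation}

\medskip\noindent
{\it Lemma 1. Let $R\to\infty$ and $\eta\to0$, with $\delta$ and $1/H$
bounded.

(a) If $a/M\to\infty$, then $\langle s_2\rangle\to\infty$ while
$\langle s_1\rangle$ stays bounded.

(b) If $a/M$ is bounded, $\delta\to0$ and $H\to\infty$, then
$\langle s_1\rangle\to1$ and $\langle s_2\rangle-S(M,a)\to0$. If moreover
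$M\to\infty$ and $a/M\to\rho$, then $S(M,a)\to\ln_+\rho$, and the height $s$
of a large sphere tends to $\ln_+\rho$ in probability.}

\medskip\noindent
{\it Proof.} The level $s^*$ is bounded, and $v(F^c)=O(1/H+\delta+\eta)$. The
claims about $\langle s_1\rangle$ thus follow from Eqs.\ (4) and (5).

Tag one large sphere and fix the other large ones. Together with the floor,
they bar its center from a set $B$ with $v(B)\le1/(2H)+2^d\delta$. They also
confine the small centers to a region $\Omega$, and we put
$\gamma_\Omega=\int_\Omega e^{-s}dv$. Outside $B$ the tagged center ${\bf r}$
has density proportional to $e^{-Ms}Q({\bf r})$. Here $Q$ is the probability
that $N_1$ small spheres, in equilibrium in $\Omega$, have no center in the
ball $b$ of radius $(1+q)/2$ about ${\bf r}$.

Write $Q=\prod_j(1-h_j)$, where $h_j$ is the probability that the $j$th small
center lies in $b$, given that the preceding ones do not. Given all the other
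small centers, the $j$th has weight $e^{-s}$ on $\Omega$ minus the balls of
radius $q$ about them. These balls lower the normalization $\gamma_\Omega$ by
at most $2^d\eta$. They cover any given point of $b$ with probability at most
$2^d\eta e^{s^*}$, because by Eq.\ (4) every small center has conditional
density at most $e^{s^*}$, whether or not it is barred from $b$. Therefore
$$h_j=\frac{I}{\gamma_\Omega}[1+O(\eta)],\qquad
I=\int_{b\cap\Omega}e^{-s}dv .$$
Eq.\ (4) also gives $1-h_j\ge e^{-s^*}$, so that
$h_j\le-\ln(1-h_j)\le h_j+Ch_j^2$.

For ${\bf r}\notin B$, the region $\Omega$ contains the ball of radius
$(1-q)/2$ about ${\bf r}$. With $s$ the height of ${\bf r}$, it follows that
$$(1-q)^d\,ae^{-s-1/H}\le N_1I\le(1+q)^d\,ae^{-s+1/H}.$$
In particular $h_j=O(1/(AH))$, and
\begin{equation}
-\ln Q=\frac{N_1I}{\gamma_\Omega}
\left[1+O\left(\eta+\frac1{AH}\right)\right].
\tag{7}
\end{equation}
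The inequalities above show that $-\ln Q=u({\bf r})\,ae^{-s}$, with $u$
between two positive constants $u_-$ and $u_+$. In case (b), $u\to1$
uniformly.

In case (a), fix $t>0$. Choose $t'$ with $u_+e^{-t'}\le u_-e^{-t}/2$, and a
constant $L\ge v(B)+1$. Comparison with the weight of the layer $t'<s<t'+L$
shows that the probability of $s<t$ is at most
$$t\exp[M(t'+L)-au_-e^{-t}/2],$$
which tends to zero. As $t$ is arbitrary, $\langle s_2\rangle\to\infty$.

In case (b) we have $v(B)\to0$, and we may pass to subsequences. If $M$ and
$a$ converge, the claim follows by dominated convergence. If $M\to\infty$ and
$a/M\to\rho$, the exponent divided by $-M$ converges uniformly to
$s+\rho e^{-s}$. This function grows linearly, and its only minimum on $s\ge0$
is at $\ln_+\rho$. The set $B$ occupies a vanishing part of any fixed layer
about that height, so by Laplace's method $s\to\ln_+\rho$ in probability and
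in mean. The same argument applies to Eq.\ (6). All estimates hold for every
choice of the fixed spheres, and so survive averaging over them.
\hfill Q.E.D.

\medskip
When $\delta$ is of order one, the large spheres act collectively. In this
regime we can allow the small spheres to be dense as well. Let
$\Xi_\ell(\nu)$ be the grand partition function of one species of unit
diameter, at activity $e^\nu$, with centers in a cube of side $\ell$. Let
$p(\nu)=\lim\ell^{-d}\ln\Xi_\ell$ be its exact pressure divided by $T$ [16].
Deleting the interaction between adjacent cubes raises a partition function,
and cubes a unit distance apart do not interact. Hence, for all $\ell$ and
$\nu$,
\begin{equation}
\ell^dp(\nu)\le\ln\Xi_\ell(\nu)\le(\ell+1)^dp(\nu).
\tag{8}
\end{equation}
It follows that the convex function $p$ increases strictly from $0$ to
$\infty$, that $p\le e^\nu$, and that $p\sim e^\nu$ as $\nu\to-\infty$.
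Ginibre's inequality [17] states that
${\rm Var}\,N\ge\langle N\rangle/(1+2^d\omega e^\nu)$ in every cube. It bounds
the second derivative of $\ell^{-d}\ln\Xi_\ell$ from below, and so makes $p$
strictly convex.

We fix $\nu$ by $\omega p(\nu)=\eta$, that is, $N_1=AHq^{-d}p(\nu)$. When
$\eta$ has a finite limit, define
\begin{equation}
\Pi(t)=\lim\frac{p(\nu+t)}{p(\nu)} .
\tag{9}
\end{equation}
The convergence is locally uniform, and the ratios are at most $Ce^t$. The
function $\Pi$ is increasing and strictly convex, and $\Pi(t)=e^t$ if
$\eta\to0$.

\medskip\noindent
{\it Lemma 2. Let $R$, $H$, $A$ and $N_1/N_2$ tend to infinity. Let $\delta$,
$\eta$ and $w$ have limits, denoted by the same letters, with
$0<\delta<\infty$, $0\le\eta<\infty$ and $0<w\le\infty$. Put
$x=\delta/(2\phi)$. Then the volume fraction profile of the large spheres
converges in probability, as a measure, to a slab of density $\phi$ occupying
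$c-x<s<c+x$. With $P(s)=\Pi(t-s)$ and $\beta=\phi[P(c-x)-P(c+x)]$, the numbers
$c$ and $t$ are determined by
\begin{equation}
P(0)=1+\beta,\qquad
\begin{cases}c>x,\ \beta=w&\text{(floating slab), or}\\
c=x,\ \beta\le w&\text{(grounded slab).}\end{cases}
\tag{10}
\end{equation}
Furthermore $\langle s_2\rangle\to c$, and
$\langle s_1\rangle-\langle s_2\rangle$ tends to
\begin{equation}
\Delta=\int_0^\infty\!P\,ds-cP(0)
+\phi\left[xP(c-x)+xP(c+x)-\int_{c-x}^{c+x}\!P\,ds\right].
\tag{11}
\end{equation}}

\noindent
{\it Proof.} We integrate out the small spheres, minimize the resulting
functional, and show that the minimizer dominates the Gibbs distribution.

(i) To a configuration $X$ of large spheres assign the measure $\chi_X$ on
$s\ge0$ with mass $\omega/(AH)$ at the height of each center. By the packing
bound, any sequence of configurations has a subsequence along which $\chi_X$
converges, against continuous functions vanishing at infinity, to a density
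$\chi$ with $0\le\chi\le\phi$. Consider such a subsequence. Let
$Z_N(X,\theta)$ be the configuration integral of $N$ small spheres, each with
weight $q^{-d}e^{-\theta s}d{\bf r}$, divided by $N!$. Here $\theta>0$, and
the physical value is $\theta=1$. We claim that
\begin{equation}
\frac1{N_1}\ln\sum_Ne^{(\nu+t)N}Z_N\ \longrightarrow\
\Psi(t,\theta)=\int_0^\infty(1-\chi)\,\Pi(t-\theta s)\,ds .
\tag{12}
\end{equation}

Tile the container with cubes of side $\ell q$, where $\ell\to\infty$ and
$\ell q\to0$. For an upper bound, discard the cubes lying inside large
spheres, delete the interactions between the others, and give each its largest
activity. For a lower bound, keep only the cubes wholly accessible to small
centers, shrink them to side $(\ell-1)q$, and give each its smallest activity.
By Eq.\ (8), both bounds on the logarithm are $1+O(1/\ell)$ times Riemann sums
for $q^{-d}\int p(\nu+t-\theta s)\,d{\bf r}$ over the exterior of the large
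spheres. The cubes treated differently in the two bounds have volume
$O(\ell q)$ per large sphere and $O(A\ell q)$ at the floor, so they contribute
$o(N_1)$. Finally, $s$ varies by only $1/H$ across a large sphere. This proves
Eq.\ (12).

The derivative $\Pi'(t)$ exists off a countable set and is at most $Ce^t$.
Hence $\Psi$ is continuously differentiable, even if $p$ has a phase
transition. The function $\partial_t\Psi(t,1)$ is strictly increasing and lies
between $(1-\phi)\Pi(t)$ and $\Pi(t)$. There is therefore a unique $t_\chi$,
in an interval bounded independently of $\chi$, such that
\begin{equation}
\int_0^\infty(1-\chi)\,\Pi'(t_\chi-s)\,ds=1 .
\tag{13}
\end{equation}

We now return to fixed particle number. Put
$\Phi_X(\theta)=\nu+N_1^{-1}\ln Z_{N_1}(X,\theta)$. Keeping one term in
Eq.\ (12) gives $\limsup\Phi_X(\theta)\le\Psi(t_\chi,\theta)-t_\chi$. For the
reverse bound at $\theta=1$, take $t>t_\chi$ and $n=\partial_t\Psi(t,1)>1$.
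By Eq.\ (12) and the exponential Chebyshev inequality, $N/N_1\to n$ in
probability in the grand ensemble. So some term of the sum with $N/N_1\to n$
is at least $1/(CN_1)$ of the total. For $N\ge N_1$, ignoring the overlaps of
one sphere gives $e^\nu Z_{N+1}\le Z_Ne^\nu/p(\nu)\le CZ_N$. Removing the
surplus spheres one at a time, we find
$$\liminf\Phi_X(1)\ge\Psi(t,1)-nt-(n-1)\ln C .$$
Letting $t$ decrease to $t_\chi$ yields
\begin{equation}
\Phi_X(1)\to\Phi(\chi)=\min_t\,[\Psi(t,1)-t].
\tag{14}
\end{equation}
As the sequence of configurations was arbitrary, $\Phi_X(1)$ is eventually
bounded uniformly in $X$.

The function $\Phi_X$ is convex in $\theta$, and its limiting upper bound is
differentiable and attained at $\theta=1$. Its derivative there must therefore
converge, which gives the mean height of the small spheres at fixed $X$:
\begin{equation}
\langle s_1\rangle_X=-\Phi_X'(1)\to
\int_0^\infty s\,(1-\chi)\,\Pi'(t_\chi-s)\,ds .
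\tag{15}
\end{equation}

(ii) The Gibbs weight of $X$ is proportional to $\exp(-MN_2E_X)$, where
$E_X=\bar s-\Phi_X(1)/w$ and $\bar s$ is the mean height of its centers. The
limiting functional is
\begin{equation}
E(\chi)=\max_t\left\{\int_0^\infty\chi V_t\,ds
+\frac1w\left[t-\int_0^\infty\Pi(t-s)\,ds\right]\right\},
\tag{16}
\end{equation}
where $V_t(s)=s/\delta+\Pi(t-s)/w$. It is to be minimized over
$0\le\chi\le\phi$ with $\int\chi\,ds=\delta$.

We first solve Eq.\ (10). Let $t_0$ be the unique root of
$(1-\phi)\Pi(t)+\phi\Pi(t-2x)=1$. If $w\ge\Pi(t_0)-1$, then $t=t_0$, $c=x$ is
a grounded solution. Otherwise define $t<t_0$ by $\Pi(t)=1+w$. Then $\beta>w$
at $c=x$, and by strict convexity $\beta$ decreases strictly to zero as $c$
grows. This gives a floating solution.

Let $\chi_*$ be the slab of any solution $(c,t)$. The relation $P(0)=1+\beta$
is Eq.\ (13) for $\chi_*$, so this $t$ attains the maximum in $E(\chi_*)$.
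Also $V_t(c-x)-V_t(c+x)=(\beta/w-1)/\phi$, and $V_t$ is strictly convex, or
strictly increasing if $w=\infty$. Thus $V_t<V_t(c+x)$ inside the slab, and
$V_t>V_t(c+x)$ at the heights $s\ge0$ outside it. For any other admissible
$\chi$,
$$E(\chi)-E(\chi_*)\ge\int_0^\infty(\chi-\chi_*)\,[V_t-V_t(c+x)]\,ds>0 .$$
So $\chi_*$ is the unique minimizer, and the solution of Eq.\ (10) is unique.
Write $E_*=E(\chi_*)$.

(iii) Fix $\tau>0$. Take a periodic packing of density $\phi'$ slightly below
$\phi$, with a positive gap between spheres. Among its centers that lie above
$z=H(c-x)+1$ and at least a unit distance inside the side faces of the
container, keep the lowest $N_2$. Each may be moved independently within a
fixed small radius. The profiles of all these configurations tend to a slab of
density $\phi'$ starting at $c-x$. Since $t_\chi$ is bounded, $\Phi$ is
continuous in $L^1$. For $\phi'$ close to $\phi$, Eq.\ (14) then shows that
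these configurations eventually have $E_X\le E_*+\tau$. Hence
$$\frac1{N_2!}\int e^{-MN_2E_X}dX\ge e^{-CN_2-MN_2(E_*+\tau)} .$$
On the other hand, $E_X\ge\bar s-C$, so that
$$\frac1{N_2!}\int e^{-N_2E_X}dX\le e^{CN_2}\frac{(AH)^{N_2}}{N_2!}
\le e^{C'N_2}.$$
Together these bounds give, for all $y>0$,
$${\rm Prob}(E_X\ge E_*+\tau+y)\le\exp\{-N_2[(M-1)y-C_\tau]\}.$$
Since $M=wN_1/N_2\to\infty$, we have $E_X\le E_*+o(1)$ with probability
tending to one, and $\bar s$ is uniformly integrable.

Along any sequence with $E_X\le E_*+o(1)$ the height $\bar s$ is bounded, so
every limit $\chi$ has mass $\delta$. Fatou's lemma and Eq.\ (14) give
$E(\chi)\le E_*$. Therefore $\chi=\chi_*$ and $\bar s\to c$. This proves the
convergence of the profile and of $\langle s_2\rangle$. By Eq.\ (4) we may
average Eq.\ (15), and with Eq.\ (13) we obtain
$$\langle s_1\rangle-\langle s_2\rangle\to
-\int_0^\infty(s-c)(1-\chi_*)P'(s)\,ds .$$
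Integration by parts turns this into Eq.\ (11). \hfill Q.E.D.

\medskip
{\bf Results and Discussion}:
In the three theorems below, $\lambda$ stays between fixed positive bounds. We
say that the phase boundary is {\it asymptotic to} $M_*$ if, for every
$\epsilon>0$ and sufficiently far along the stated limit, the segregation is
BN for all $1\le M\le(1-\epsilon)M_*$ and RBN for all $M\ge(1+\epsilon)M_*$.
Every crossover point then lies in the window between these values. By
continuity there is at least one whenever $(1-\epsilon)M_*\ge1$.

From Eq.\ (6), $\partial_MS=-{\rm Var}\,s<0$ and
$\partial_aS=-{\rm Cov}(s,e^{-s})>0$. Hence $S(M,K/M)$ decreases strictly from
$\infty$ to $0$ on $M>0$. It equals 1 at a single point $M_{\rm hot}(K)\ge1$,
the root of
\begin{equation}
\int_0^\infty(s-1)\exp\left(-Ms-\frac KMe^{-s}\right)ds=0,\qquad
K=\frac{\omega\lambda R^{d-1}}{\tilde T}.
\tag{17}
\end{equation}

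\medskip\noindent
{\it Theorem 1. Let $R\to\infty$, with $\tilde T$ and $\mu_2$ bounded away
from zero. Then the phase boundary is asymptotic to $M_{\rm hot}$, uniformly
in $\tilde T$, $\mu_2$ and $A$. Moreover $M_{\rm hot}\sim\sqrt{K/e}$ as
$K\to\infty$, so that Eq.\ (1) holds at fixed $\tilde T$.}

\medskip\noindent
{\it Proof.} At $M=k\sqrt{K/e}$, with $k$ fixed and $K\to\infty$, Laplace's
method gives $S(M,K/M)\to\ln_+(e/k^2)$. This proves the last assertion.
Combined with continuity on bounded intervals of $K\ge0$ and monotonicity in
$M$, it also shows that $1-S(M,K/M)$ is bounded away from zero outside the
window, uniformly in $K$.

Suppose the theorem fails along some sequence, and pass to a subsequence.
Lemma 1 applies, by Eq.\ (2). If $a/M=K/M^2\to\infty$, then
$M/M_{\rm hot}\to0$ and part (a) gives BN, as required. If $K/M^2$ is bounded,
then $\tilde TM^2\to\infty$ and hence $\tilde TM\to\infty$. So $\delta\to0$
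and $H\to\infty$, and part (b) gives
$$\langle s_1\rangle-\langle s_2\rangle=1-S(M,K/M)+o(1).$$
This again has the required sign, a contradiction. \hfill Q.E.D.

\medskip
Eq.\ (1) has a simple meaning. At the crossover the small spheres form a tall
dilute atmosphere, with center of mass at $s=1$. The large spheres float at
the level where their weight equals that of the atmosphere they displace,
$M=ae^{-s}$. The two heights agree when $M=a/e=K/(eM)$.

\medskip\noindent
{\it Theorem 2. Let $d=3$, fix $\tilde T$ and $\mu_2$, and let $R\to\infty$
with $A\ge R$. Then every crossover point satisfies}
\begin{equation}
M=\alpha R+\frac{3\alpha}2+\frac{\pi}{12e\tilde T}+\frac14+o(1),\qquad
\alpha=\sqrt{\frac{\pi\lambda}{6e\tilde T}} .
\tag{18}
\end{equation}

\noindent
{\it Proof.} By Theorem 1, $a/M\to e$. The quantities $M$, $H$ and $1/\delta$
are of order $R$, and $\eta=O(R^{-2})$. By Lemma 1(b) the large spheres
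concentrate at $s=1$. In Eq.\ (5), the set $F^c$ consists of the large spheres
themselves and a remainder of $v$-volume $O(R^{-2})$. The integrand is bounded
and vanishes at $s=1$, so $\langle s_1\rangle=1+o(1/R)$.

For the tagged large sphere we sharpen the estimate of $I$. The set
$b\setminus\Omega$ consists of a bounded number of lenses and caps of
thickness at most $q$, each of volume $O(q^2)$. The average of $e^{-s}$ over
$b$ is its central value times $1+O(H^{-2})$. Since $1/(AH)=O(R^{-2})$,
Eq.\ (7) becomes
$$-\ln Q=a'e^{-s}+O(1/R),\qquad a'=a(1+q)^3/\gamma_\Omega .$$
Here $\gamma_\Omega=1-(\delta/N_2)\sum_je^{-s_j}+O(R^{-2})$, the sum being
over the fixed large spheres. Therefore
$\langle\ln a'\rangle=\ln a+3/R+\delta/e+o(1/R)$.

Let $\psi(s)$ be the probability density proportional to
$\exp(-Ms-a'e^{-s})$ on $s>0$. Under $\psi$, the variable $a'e^{-s}$ has the
gamma distribution of shape $M$, apart from an exponentially small truncation.
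By Stirling's formula the mean of $s$ is
$$s_0=\ln(a'/M)+1/(2M)+O(R^{-2}),$$
and the density of $y=\sqrt M(s-s_0)$ tends to the standard normal density
${\cal N}(y)$. This convergence is uniform, also after multiplication by $y$.
The width of $\psi$ and the $\psi$-weight of $B$ are both $O(R^{-1/2})$, and
the true density off $B$ is proportional to $\psi\,e^{O(1/R)}$. The
conditional mean height of the tagged sphere is therefore
$$s_0-\int_B(s-s_0)\psi\,dv+O(R^{-3/2}).$$

We show that the integral averages to $o(1/R)$. Its integrand is
$y{\cal N}(y)+o(1)$ uniformly, and $v(B)=O(1/R)$. The floor layer contributes
$o(1/R)$, since $y\to-\infty$ there. The rest of $B$ is a union of balls of
$v$-volume $8\delta/N_2$ about the fixed centers, and $y$ varies by $o(1)$
across each. Replacing $s_0$ by the nonrandom number $\ln(a/M)$ also changes
$y$ by $o(1)$. Now apply the preceding estimates with any one of the fixed
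spheres tagged. Its $y$ is asymptotically normal, and it has a large neighbor
within distance 2 with probability $O(\delta\sqrt M)=o(1)$. Overlaps of the
balls are thus negligible, and the average of the integral is
$8\delta\int y{\cal N}(y)^2dy+o(1/R)=o(1/R)$.

The condition $\langle s_2\rangle=\langle s_1\rangle$ now reads
$$\ln\frac K{M^2}+\frac3R+\frac\delta e+\frac1{2M}=1+o(1/R).$$
Inserting $K=e\alpha^2R^2$ and $\delta=\pi/(6\tilde TM)$ gives Eq.\ (18).
\hfill Q.E.D.

\medskip
We turn to low temperatures. When $\eta=0$ in Lemma 2, we have
$P(s)=P(0)e^{-s}$. Put $f=2\phi e^{-c}\sinh x$. Then Eq.\ (10) gives
$P(0)=1/(1-f)$ and $f=\min\{w/(1+w),\,\phi(1-e^{-2x})\}$, and Eq.\ (11)
becomes
\begin{equation}
\Delta=\frac{G(x,f)}{1-f},\qquad
G(x,f)=1+f(x\coth x-1)+\ln\frac f{2\phi\sinh x}.
\tag{19}
\end{equation}
Since $G$ increases with $f$, the numerator equals $\Gamma=\min(G_1,G_2)$,
where
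\begin{equation}
\begin{gathered}
G_1=G\Big(x,\frac w{1+w}\Big),\qquad
G_2=\phi(x+1)e^{-2x}-(1-\phi)(x-1),\\
x=\frac\omega{2\phi\tilde TM},\qquad w=\frac M{\lambda R^{d-1}} .
\end{gathered}
\tag{20}
\end{equation}
The function $G_2$ decreases strictly with $x$ and has one zero, $x_c$. For
$0<f<1$,
$$-x\,\partial_xG=(1-f)\,x\coth x+f\,(x/\sinh x)^2\ge(x/\sinh x)^2,$$
so $M\,dG_1/dM\ge(x/\sinh x)^2$. Thus $\Gamma$ increases strictly on $M>0$,
from $-\infty$ to $1$. Call its zero $M_{\rm cold}$.

\medskip\noindent
{\it Theorem 3. Let $R$, $\mu_2$ and $A$ tend to infinity at arbitrary
relative rates, with $\tilde T$ bounded above. Then the phase boundary is
asymptotic to $M_{\rm cold}$, uniformly in $\tilde T$, however small.}

\medskip\noindent
{\it Proof.} Take $\epsilon<1/2$. At $M_{\rm cold}$ we have $x\le x_c$, so
$M\,dG_1/dM$ is bounded below by a positive constant throughout the window.
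At its upper edge $x\le x_c/(1+\epsilon)$, and hence both $G_1$ and $G_2$
exceed a positive constant. At its lower edge, whichever of them vanishes at
$M_{\rm cold}$ is below a negative constant. By monotonicity, $\Gamma$ is
uniformly bounded away from zero outside the window.

Suppose the theorem fails along some sequence. Passing to a subsequence leaves
four cases.

(i) If $\delta\to\infty$, then $H=\omega\mu_2/\delta$ and
$\eta H=\omega\lambda q\mu_2$ are both $o(\mu_2)$. Eq.\ (4) gives
$\langle z_1\rangle=o(\mu_2)$, and Eq.\ (3) then gives BN. Also $\Gamma<0$,
because $x\to\infty$. In the remaining cases $\delta$ is bounded, so that
$H\to\infty$ and $\eta\to0$.

(ii) If $a/M=\delta/w\to\infty$, Lemma 1(a) gives BN, while
$\Gamma\le C+\ln(w/\delta)\to-\infty$.

(iii) If $a/M\to\rho<\infty$ and $\delta\to0$, then
$M=\omega/(\tilde T\delta)\to\infty$. Lemma 1(b) gives
$\langle s_1\rangle-\langle s_2\rangle\to1-\ln_+\rho$. Since
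$f/(2\phi\sinh x)\to\min(1/\rho,1)$, the function $\Gamma$ has the same limit.

(iv) If $a/M$ is bounded and $\delta$ has a positive limit, we may assume that
$w$ converges in $(0,\infty]$. Lemma 2 and Eq.\ (19) show that
$\langle s_1\rangle-\langle s_2\rangle$ and $\Gamma/(1-f)$ have the same
limit.

In every case $\langle s_1\rangle-\langle s_2\rangle$ eventually has the sign
of $\Gamma$, a contradiction. \hfill Q.E.D.

\medskip
Theorems 1 and 3 together give the boundary of a deep bed at every
temperature. Both $M_{\rm hot}$ and $M_{\rm cold}$ decrease strictly with
$\tilde T$, by the monotonicity of $S$ and $\Gamma$. The growth of the RBN
region on heating, observed numerically in [4], is therefore a property of the
exact limiting boundary. The high temperature line $M=1$ of [4] is reached
only when $K\to0$, that is, when $\tilde T\gg R^{d-1}$.

At the cold end the slab is grounded at the crossover, and
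$M_{\rm cold}=\omega/(2\phi x_c\tilde T)$ no longer depends on $R$. The zero
of $G_2$ is $x_c\approx1.410$ for spheres and $x_c\approx1.776$ for disks. In
physical units, $x>x_c$ means $T<T_s$, where
\begin{equation}
T_s=\frac{\omega}{2\phi x_c}\,m_1gD_2\mu_2\approx
\begin{cases}0.251\,m_1gD_2\mu_2,&d=3,\\
0.244\,m_1gD_2\mu_2,&d=2.\end{cases}
\tag{21}
\end{equation}
This temperature does not involve $m_2$. In the limit of Theorem 3, at any
fixed $T/T_s<1$ the segregation is BN {\it however heavy the large spheres
are}, because the small ones drain into the interstices of the slab. At any
fixed $T/T_s>1$, sufficiently large $w$ gives RBN. The threshold depends on
the gaps in a close packing, for $G_2$ has no zero if $\phi$ is formally set
to 1, the volume fraction at which the equations of state of [4] diverge.

Lemma 2 also covers mixtures with comparable volumes of the two species, where
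$\eta/\delta$ is of order one and $M=w(\eta/\delta)R^d$. There the sign of
$\Delta$ in Eq.\ (11) decides between BN and RBN. The only inputs are $\phi$
and the pressure of a single species, whether fluid or solid.

Finally, we compare with the earlier curves. At fixed $\tilde T$ the
condensation rule $M=\lambda R^{d-1}$ overestimates the crossover by a factor
of order $R^{(d-1)/2}$. For spheres with the values $\lambda=1$ and
$\tilde T=0.0375$ of [4], Eq.\ (18) gives the asymptote
$M\approx2.27R+6.22$, so the linear growth suggested by the LDA is the true
behavior at large $R$. For disks at $\tilde T=0.0300$, Eq.\ (1) gives
$M\approx3.10\sqrt R$ to leading order. The linear law on which the LDA and
the condensation rule agreed for $d=2$ therefore cannot persist. These are
statements about thermal equilibrium at large $R$. We do not claim that the
asymptotes are accurate in the range $R\le4$ of [4], where $\delta$ is still
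of order one.

\vskip 1.0 true cm

\noindent {\bf References}

\noindent [1] A. Rosato, K. J. Strandburg, F. Prinz and R. H. Swendsen,
Phys. Rev. Lett. {\bf 58}, 1038 (1987).

\noindent [2] D. C. Hong, P. V. Quinn and S. Luding, Phys. Rev. Lett.
{\bf 86}, 3423 (2001).

\noindent [3] A. P. J. Breu, H.-M. Ensner, C. A. Kruelle and I. Rehberg,
Phys. Rev. Lett. {\bf 90}, 014302 (2003).

\noindent [4] J. A. Both and D. C. Hong, {\it Variational Approach to Hard
Sphere Segregation Under Gravity}, arXiv:cond-mat/0111347 (2001).

\noindent [5] H. Walliser, arXiv:cond-mat/0111559 (2001).

\noindent [6] J. T. Jenkins and D. K. Yoon, Phys. Rev. Lett. {\bf 88}, 194301
(2002).

\noindent [7] M. Alam, L. Trujillo and H. J. Herrmann, J. Stat. Phys.
{\bf 124}, 587 (2006).

\noindent [8] V. Garz\'o, Eur. Phys. J. E {\bf 29}, 261 (2009).

\noindent [9] R. Piazza, S. Buzzaccaro, E. Secchi and A. Parola, Soft Matter
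{\bf 8}, 7112 (2012).

\noindent [10] M. Schmidt, M. Dijkstra and J.-P. Hansen, Phys. Rev. Lett.
{\bf 93}, 088303 (2004); D. de las Heras and M. Schmidt, Soft Matter {\bf 9},
8636 (2013).

\noindent [11] K. Burdzy, Z.-Q. Chen and S. Pal, Ann. Appl. Probab. {\bf 21},
2053 (2011).

\noindent [12] K. Burdzy and J. Ma{\l}ecki, arXiv:2102.01718 (2021).

\noindent [13] H. N. W. Lekkerkerker, W. C.-K. Poon, P. N. Pusey,
A. Stroobants and P. B. Warren, Europhys. Lett. {\bf 20}, 559 (1992).

\noindent [14] C. Marchioro and E. Presutti, Commun. Math. Phys. {\bf 27}, 146
(1972).

\noindent [15] L. Fejes T\'oth, Math. Z. {\bf 48}, 676 (1943); T. C. Hales,
Ann. of Math. {\bf 162}, 1065 (2005).

\noindent [16] D. Ruelle, {\it Statistical Mechanics: Rigorous Results},
Benjamin, New York, 1969.

\noindent [17] J. Ginibre, Phys. Lett. A {\bf 24}, 223 (1967).
\end{document}
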